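# Jordan blocks of unipotent elements of classical groups in irreducible representations of arbitrary tensor degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Korhonen determined the Jordan blocks of all unipotent elements of a classical group on the irreducible modules of tensor degree two. We treat every degree $d$, for all unipotent elements and uniformly in the rank, when $p>16d^2$. For several infinite families of modules we give closed formulas under much weaker bounds on $p$.

## 1. Introduction

Let $K$ be algebraically closed of characteristic $p>0$ and let $\dim V=n$. Let $G$ be $\mathrm{GL}(V)$, $\mathrm{Sp}(V)$ or $\mathrm{SO}(V)$, with $p$ odd in the last two cases. Using $\mathrm{GL}$ in place of $\mathrm{SL}$ loses nothing. Put $\varepsilon=1$ for SO and $\varepsilon=-1$ for Sp. A *form* means a nondegenerate $\varepsilon$-symmetric bilinear form. For GL, ignore all references to forms.

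We record Jordan types in the Green ring $\mathbf R$. Its basis is the unipotent Jordan blocks $J_1=1,J_2,\dots$, and its product is the tensor product. Put $J_0=0$ and $J_{-m}=-J_m$. For a fixed unipotent $u\in G$, let $[M]\in\mathbf R$ be its Jordan type on $M$. For a power $q$ of $p$ and an integer $c$, define $e_{i,k}(q,c)\in\mathbf R$ by

| | $i$ even | $i$ odd |
|---|---|---|
| $p\nmid c$ | $J_k-k$ | $J_{q-k}-J_q+k$ |
| $p\mid c$ | $0$ | $k(J_{q-1}-J_q+1)$ |

### Known results

The main case of Korhonen's theorem [K1, Theorem 6.1] can be stated as follows. If $p\mid n$ and $q$ is the largest power of $p$ dividing all block sizes of $u$ on $V$, then
$$[\mathfrak{psl}(V)]=[V]^2-2+e_{1,2}(q,n/q).\tag{1.1}$$
He deduced the answer for $L(\varpi_2)$ for Sp and $L(2\varpi_1)$ for SO. His later papers [K2, K3, K4] treat nilpotent elements and characteristic two, again for modules arising from tensor squares.

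Busel and Suprunenko [BS] treat elements of order $p$ on restricted modules of dimension at most 100, for odd $p$. Suprunenko [Su] determined the largest block for classical groups in odd characteristic. The formal characters of the modules in Theorem 1 below are known [T, LT], but characters do not in general determine Jordan types. To my knowledge, the Jordan types of all unipotent elements in unbounded rank were not known even for the composition factors of third tensor powers.

### All degrees

The *degree* of a weight $\lambda$, in standard coordinates, is $|\lambda|=\sum|\lambda_i|$. Let $\mathcal C_d$ be the category of finite-dimensional $G$-modules whose weights have degree at most $d$. Except in Theorem 2 and Section 7, we assume
$$d\ge2,\qquad p>16d^2,\qquad n\ge 8d.$$
The case $n<8d$ is easy. Then $\mathcal C_d$ is semisimple and its modules are tilting for a suitable $\mathrm{SL}_2$ whose image contains $u$, so characters suffice.

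Write $S^\lambda$ for the Schur module $S_\lambda V$. For GL it means $S_{\lambda^+}V\otimes S_{\lambda^-}V^*$, where $\lambda^\pm$ are the positive and negative parts of $\lambda$. For $M\in\mathcal C_d$ write $\operatorname{ch}M=\sum m_\lambda\operatorname{ch}S^\lambda$, and put
$$\chi_u(M)=\sum m_\lambda[S^\lambda].$$
The classes $[S^\lambda]$ can be computed from the recursive formulas for Adams operations in [BJ]. They play the role that $[V]^2$ plays in (1.1).

Take variables $z_0,z_1,\dots$ and $w_1,w_2,\dots$ with $w_j^2=1$. Set $[s]_j=z_j^{s-1}+z_j^{s-3}+\dots+z_j^{1-s}$ and
$$\langle s\rangle_j=\begin{cases}[s]_j&0\le s<p/2,\\ w_{j+1}[p-s]_j&p/2<s\le p.\end{cases}$$
For $m=\sum m_jp^j$ in base $p$, put
$$f_m=\langle m_0\rangle_0\prod_{j\ge1}\big(\langle m_j+1\rangle_j+w_j\langle m_j\rangle_j\big).$$

The sum of the $f_m$ over the block sizes $m$ of $u$ on $V$ is the character of a semisimple module $U_u$ for $\Sigma=\mathrm{SL}_2^r\times\{\pm1\}^r$, with $r$ large. Make $U_u$ a superspace by declaring each $w_j$ odd. Let $(a|b)$ be its dimension, and put $\|u\|=a+b$.

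We shall see that $a-b\equiv n\pmod p$ and that $U_u$ has an invariant form, unique up to isometry. So $\Sigma$ maps to the group $G_{a|b}$ of even automorphisms of $K^{a|b}$ preserving the form.

For $M\in\mathcal C_d$, formula (2.1) defines $G_{a|b}$-modules $P^{a|b}_{i,k}$, where $|i|\le d$ and $1\le k\le d+1$. For $M=L(\lambda)$ they come from a finite linear algebra computation that **does not involve $u$ and involves $n$ only modulo $p$**. Define $P_{i,k}(u)\in\mathbf R$ by taking the $\Sigma$-character of $P^{a|b}_{i,k}$, written multilinearly in the $w_j$, and substituting
$$z_j+z_j^{-1}\mapsto J_{p^j+1}-J_{p^j-1},\qquad w_j\mapsto J_{p^j-1}.\tag{1.2}$$

**Theorem 1.** *Let $M\in\mathcal C_d$ and let $u\in G$ be unipotent, of any order.*

1. *If $\|u\|\ge8d$, then $[M]=\chi_u(M)$.*
2. *If $\|u\|<8d$, there is a largest power $q$ of $p$ such that every block size of $u$ on $V$ is at distance less than $8d$ from $q\mathbb Z$. The number $c=(n-a+b)/q$ is an integer, and*
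$$[M]=\chi_u(M)+\sum_{i,k}P_{i,k}(u)\,e_{i,k}(q,c).$$

For $n$ large in terms of $d$, this covers every irreducible module of dimension at most $n^d$. The range in [K1] is $(\operatorname{rank}G)^3/8$. Indeed, Steinberg's tensor product theorem reduces us to restricted $\lambda$. Counting its Weyl orbit shows that $\lambda$ has at most $d$ nonzero coordinates, after a determinant twist. If $|\lambda|>d$, Premet's theorem [Pr] gives a weight with exactly $d+1$ nonzero coordinates, whose orbit is too large.

I do not claim that the bound on $p$ is sharp, or that there is a closed formula for all the $P^{a|b}_{i,k}$. Section 6 gives examples with arbitrarily large $k$.

### Closed formulas

Consider these four families, with $l,m\ge1$. Put $A_i=0$ when an exponent is negative.

| $G$ | $\lambda$ | $A_i$ | conditions | $n'$ | $Z_s$ |
|---|---|---|---|---|---|
| SL | $l\varpi_1+m\varpi_{n-1}$ | $S^{l-i}V\otimes S^{m-i}V^*$ | $k=l+m\le p$ | $n$ | $S^sV$ |
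| SL | $\varpi_l+\varpi_{n-m}$ | $\Lambda^{l-i}V\otimes\Lambda^{m-i}V^*$ | $k=l+m\le\min(p,n)$ | $-n$ | $\Lambda^sV$ |
| SO | $k\varpi_1$ | $S^{k-2i}V$ | $2k\le p+1$, $n\ge5$ | $n/2$ | $S^sV\ominus S^{s-2}V$ |
| Sp | $\varpi_k$ | $\Lambda^{k-2i}V$ | $2k\le\min(p+1,n)$ | $-n/2$ | $\Lambda^sV\ominus\Lambda^{s-2}V$ |

Here $\ominus$ removes a direct summand, which exists for the value of $s$ used below. Put $h_i=[A_i]-[A_{i+1}]$.

**Theorem 2.** *There is at most one $j\ge1$ with $A_j\neq0$ and $n'+k-j-1\equiv0\pmod p$. If there is none, then $[L(\lambda)]=h_0$ for every unipotent $u$. Otherwise put $Z=Z_{k-j}$, and let $q$ be the largest power of $p$ dividing all block sizes of $u$ on $Z$. Then*
$$[L(\lambda)]=h_0-h_j+h_j\,e_{1,2}(q,\dim Z/q).$$

*The same formulas hold for $\lambda=(2,1,0,\dots)$ for Sp ($n\ge4$) and SO ($n\ge5$), when $p\ge5$. Here $h_0=[S_{(2,1)}V]-[V]$, $h_1=[V]$, $Z=\operatorname{Lie}G$, and $j=1$ occurs exactly when $p\mid n-\varepsilon$.*

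The case $k=2$ is exactly the main theorem of [K1] with its two corollaries. For $p\ge5$ and $n\ge7$, every simple module of degree at most 3 is either a module $S^\lambda$ or is covered by Theorem 2. The proof of Theorem 2 uses (1.1). The proof of Theorem 1 does not.

Several tools come from earlier work. For tilting complexes see [Gru]. Evaluating objects of Deligne's categories on superspaces is central to [EHS]. Semisimplifying restrictions to small unipotent subgroups is used in [BFRSW], and cyclic groups are studied from this viewpoint in [CEO]. Standard facts on tilting modules and linkage are in [Ja].

## 2. Universal complexes

For a commutative ring $R$ and $\delta\in R$, let $\mathcal D_R(\delta)$ be Deligne's category [De]. It is the additive Karoubian symmetric monoidal category freely generated by a dualizable object of dimension $\delta$ with a form. Morphism spaces between tensor words are free on Brauer diagrams (walled diagrams for GL).

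Any such object $Y$ in another additive Karoubian symmetric monoidal category gives a functor $F_Y$ from $\mathcal D_R(\delta)$. An object has *length at most $d$* if it is a summand of a sum of words of length at most $d$. The symbol $\boxtimes$ denotes the Karoubian tensor product of categories.

Call a complex *pure* if it is exact outside degree 0. Call it *split* if it is homotopy equivalent to an object placed in degree 0.

**Lemma 2.1.**

*(a) Every $M\in\mathcal C_d$ is quasi-isomorphic to $F_V(C)$ for a complex $C$ of objects of length at most $d$ in $\mathcal D_K(n)$, with $C^i=0$ for $|i|>d$. Moreover $\chi_u(M)=\sum(-1)^i[F_V(C^i)]$.*

*(b) If $V'$ is a space with a form, of dimension at least $8d$ and congruent to $n$ modulo $p$, then $F_{V'}(C)$ is pure. If $M=L(\lambda)$, its cohomology is the simple module of highest weight $\lambda$.*

*(c) If $n$ is at distance at least $2d$ from $p\mathbb Z$, then $\mathcal C_d$ is semisimple.*

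*Proof.* (a) By the fundamental theorems of invariant theory [DP], $F_V$ is fully faithful in length at most $d$. Since $p>d$, each $S^\lambda$ is a summand of a tensor word, and it has the tilting module $T(\lambda)$ as a summand. So objects of length at most $d$ correspond exactly to tilting modules in the highest weight category $\mathcal C_d$. Their bounded homotopy category is $D^b(\mathcal C_d)$.

All dominant weight spaces of $S^\lambda$ of degree $|\lambda|$ lie in one simple module for a Levi subgroup. For Sp and SO this module is $S_\lambda$ of a maximal isotropic subspace. For GL it is $S_{\lambda^+}K^d\otimes S_{\lambda^-}(K^{n-d})^*$. Hence all composition factors of $S^\lambda$, apart from one $L(\lambda)$, have smaller degree. The same holds for $T(\lambda)$.

Thus $L(\lambda)$ is an iterated extension of $T(\lambda)$, $M'[1]$ and $M''[-1]$, with $M',M''$ of smaller degree. Induction on the degree gives the bound on $i$. The $S^\lambda$ form a basis of the split Grothendieck group of tilting modules in $\mathcal C_d$, which gives the formula for $\chi_u$.

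(b) $T(\lambda)$ is the unique indecomposable summand of $S^\lambda$ that does not occur in a shorter word. So it is the same object of $\mathcal D_K(n)$ for $V$ and for $V'$.

Let $\mathcal T$ be the triangulated category generated by the $T(\mu)$ with $|\mu|<|\lambda|$. The Weyl module $\Delta(\lambda)$ is characterized by two properties: it maps to $T(\lambda)$ with cone in $\mathcal T$, and $\operatorname{Hom}(\Delta(\lambda),\mathcal T)=0$. The module $\nabla(\lambda)$ is characterized dually.

A complex $X$ is pure exactly when $\operatorname{Hom}(\Delta(\lambda),X[i])=0=\operatorname{Hom}(X,\nabla(\lambda)[i])$ for all $\lambda$ and all $i<0$. Finally, $L(\lambda)$ is the image of $\Delta(\lambda)\to\nabla(\lambda)$. None of these descriptions depends on $V$.

(c) Let $\operatorname{ct}$ denote the content of a box. For GL, attach to $\lambda$ the element
$$\sum_{x\in\lambda^+}[\operatorname{ct}x]-\sum_{x\in\lambda^-}[-n-\operatorname{ct}x]\in\mathbb Z[\mathbb F_p].$$
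For Sp and SO, use $\sum_{x\in\lambda}([\kappa+\operatorname{ct}x]-[-\kappa-\operatorname{ct}x])$, where $\kappa=(n-\varepsilon)/2$.

Multiplying by $[1]-[0]$ and telescoping along rows gives an invariant of the linkage class. The coefficient sum is also an invariant. Hence the element itself is an invariant. Under the hypothesis its positive and negative terms cannot cancel, so it determines the contents and therefore $\lambda$. Thus no two weights of $\mathcal C_d$ are linked. ∎

Fix $M$ and $C$ as in Lemma 2.1.

**Lemma 2.2.** *Let $U$ be a superspace with a form, with $\operatorname{sdim}U\equiv n\pmod p$ and total dimension at least $8d$. Then $F_U(C)$ is pure.*

*Proof.* If Lemma 2.1(c) applies, then $C$ is split. Otherwise write $U=U'\perp U''$, with $U'$ homogeneous of dimension $4d$. Both superdimensions $\delta',\delta''$ are at distance at least $2d$ from $p\mathbb Z$. The functor $F_U$ factors through $\mathcal D_K(\delta')\boxtimes\mathcal D_K(\delta'')$.

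Choose ordinary spaces $V',V''$ with forms, of large dimensions congruent to $\delta',\delta''$. They identify the part of this category of length at most $d$ with a category of semisimple modules, by Lemma 2.1(c). The image of $C$ there is $F_{V'\oplus V''}(C)$, which is pure by Lemma 2.1(b). So it is split, and hence so is $F_U(C)$. ∎

**The operator $\eta$.** Lift the idempotents defining the $C^i$, and the differential $\partial$, to $\mathcal D_{K[[\tau]]}(n+\tau)$. Then $\tilde\partial^2=\tau\tilde\eta$, and $\tilde\eta$ commutes with $\tilde\partial$. Reducing modulo $\tau$ gives a chain map $\eta:C\to C[2]$.

For a superspace $K^{a|b}$ with a form and $a-b\equiv n\pmod p$, let $\eta$ act on $H^*(F_{K^{a|b}}(C))$. Define
$$P^{a|b}_{i,k}=\text{the degree }i\text{ part of }\ \frac{\ker\eta\cap\operatorname{im}\eta^{k-1}}{\ker\eta\cap\operatorname{im}\eta^{k}}.\tag{2.1}$$
This is the multiplicity space of the $\eta$-strings of length $k$ that end in degree $i$. By Lemma 2.1(b), for $M=L(\lambda)$ one choice of $C$ and $\eta$ serves for all $n$ in a residue class.

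## 3. Cyclic groups and the proof of Theorem 1(1)

### Iterated semisimplification

Regard $u$ as a generator of a cyclic group $H$ of order $p^r$, with $r$ large. The action need not be faithful.

Let $\mathrm{Ver}_p$ be the semisimplification of $\operatorname{Rep}(\mathbb Z/p)$ [Os]. Its simple objects are $\bar J_1,\dots,\bar J_{p-1}$, and $\bar J_0=\bar J_p=0$. The object $\bar J_{p-1}$ generates a copy of the category of superspaces, and $\bar J_{p-1}\otimes\bar J_s=\bar J_{p-s}$.

Restrict a $\mathbb Z/p^{j+1}$-module to the subgroup of order $p$ and semisimplify. The quotient group still acts, so we get a symmetric monoidal functor to $\mathrm{Ver}_p\boxtimes\operatorname{Rep}(\mathbb Z/p^j)$. It sends
$$J_{sp^j+t}\mapsto \bar J_{s+1}\boxtimes J_t\ \oplus\ \bar J_s\boxtimes J_{p^j-t}\qquad(0\le s<p,\ 0\le t\le p^j).$$
Indeed, the restriction is $tJ_{s+1}+(p^j-t)J_s$, and the multiplicity spaces are subquotients of a uniserial module.

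Put $q=p^\alpha$, $N=\langle u^q\rangle$ and $Q=H/N$. Iterating gives symmetric monoidal functors
$$\Psi_\alpha:\operatorname{Rep}H\to\mathcal S_\alpha\boxtimes\operatorname{Rep}Q,\qquad \mathcal S_\alpha=\boxtimes_{j=\alpha}^{r-1}\mathrm{Ver}_p.$$
Write $\Psi=\Psi_0$, for any cyclic $p$-group. Forgetting the action of $Q$ on $\Psi_\alpha(X)$ gives $\Psi(X|_N)$. By induction,
$$\Psi_\alpha(J_{kq+t})=\Psi(J_{k+1})\boxtimes J_t\ \oplus\ \Psi(J_k)\boxtimes J_{q-t}\qquad(0\le t\le q),\tag{3.1}$$
where $\Psi$ on the right is taken for $N$.

The definition of $f_m$ gives, for $j\ge1$, $0\le s<p$ and $0\le t\le p^j$,
$$f_{p^j-t}=w_jf_t,\qquad f_{sp^j+t}=\langle s+1\rangle_jf_t+\langle s\rangle_jf_{p^j-t}.\tag{3.2}$$
Give the simple object $\boxtimes_j\bar J_{s_j}$ the *label* $\prod_j\langle s_j\rangle_j$, and extend additively. Then $\Psi(J_m)$ has label $f_m$. In particular it vanishes exactly when $p\mid m$.

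By (3.2), the coefficient sum of $f_t$ is at most $t$. So (3.1) gives
$$\|u^{p^j}\|\ge\|u\|\quad\text{for all }j.\tag{3.3}$$

**Lemma 3.1.** *Let $D$ be a bounded complex of $H$-modules. If $\Psi(D|_{H'})$ is pure for every subgroup $H'$, then $D$ is split.*

*Proof.* We first show that $\Psi$ kills every morphism $g$ in the radical of $\operatorname{Rep}H$. Each $1\otimes g\otimes1$ is negligible. It is therefore the sum of a radical morphism and a morphism factoring through blocks of size divisible by $p$. The radical is nilpotent, since there are finitely many indecomposables. So $\Psi(g)^{\otimes m}=0$ for large $m$, and hence $\Psi(g)=0$.

Next suppose that $g:X\to X'$ has $\Psi(g|_{H'})$ injective for all $H'$. We show by induction on $|H|$ that $g$ is split injective. This is clear for $H=1$. After removing an isomorphism summand, we may assume that $g$ is radical. Then $\Psi(X)=0$. So $X$ is induced from the subgroup of index $p$, and is relatively injective for that subgroup. By induction $g$ splits over that subgroup, so it splits over $H$.

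Apply this statement and its dual to cancel the end terms of $D$ successively. ∎

### Passing to superspaces

For $0\le j<r$ and $1\le s<p/2$, let $\Gamma_{j,s}$ be $\mathrm{SO}_s$ for odd $s$ and $\mathrm{Sp}_s$ for even $s$. Let $E_{j,s}$ be its natural module. Put $\Gamma=\prod\Gamma_{j,s}\times\{\pm1\}^r$, with sign characters $w_1,\dots,w_r$. These characters are odd, and we use the Koszul sign rule. The $s$-dimensional simple $\mathrm{SL}_2$-modules give a map $\Sigma\to\Gamma$.

Call a $\Gamma$-module *basic* if it is a sum of modules $w\otimes\bigotimes_jE_{j,s_j}$, with $w$ a monomial in the $w_j$. Tensor words of length at most $d$ in basic modules are semisimple, because their dominant weights lie in the lowest alcove.

There is a symmetric monoidal functor $\Theta_0$ from the Karoubian tensor category generated by basic modules to $\mathcal S_0$. It sends $E_{j,s}$ to $\bar J_s$ in the $j$th factor, by restricting to a regular unipotent element and semisimplifying. It sends $w_{j+1}$ to $\bar J_{p-1}$ in that factor. It matches the simple basic modules bijectively with the simple objects of $\mathcal S_0$. So $U_u$ extends to a basic module with $\Theta_0(U_u)\cong\Psi(V)$. Taking dimensions gives $a-b\equiv n\pmod p$.

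We use the following standard fact on forms [QSS]. Among basic modules, and in $\mathcal S_\alpha\boxtimes\operatorname{Rep}Q$, each indecomposable is self-dual with a definite sign. An object has a form exactly when the indecomposables of sign $-\varepsilon$ have even multiplicity, and the form is then unique up to isometry.

The functor $\Theta_0$ preserves signs. So $U_u$ has a form, and $\Theta_0(U_u)\cong\Psi(V)$ as objects with forms.

**Proposition 3.2.** *If $\|u\|\ge8d$, then $F_V(C)$ is split as a complex of $H$-modules.*

*Proof.* The complex $F_{U_u}(C)$ is pure by Lemma 2.2. Its terms are semisimple $\Gamma$-modules, so it is split. Thus $\Psi F_V(C)\cong\Theta_0F_{U_u}(C)$ is pure. By (3.3), the same holds for every subgroup of $H$. Apply Lemma 3.1. ∎

Together with Lemma 2.1(a), this proves Theorem 1(1).

### Recovering blocks from labels

We use Green's identities [Gr] (see also [BJ]):
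$$(J_{p^j+1}-J_{p^j-1})J_m=J_{m+p^j}+J_{m-p^j}\qquad(0\le m\le(p-1)p^j),$$
$$J_{p^j-1}J_m=J_{p^j-m}+(m-1)J_{p^j}\qquad(1\le m\le p^j).$$

From now on $q=p^\alpha\ge p$. Let $I_q\subset\mathbf R$ be the ideal spanned by the $J_m$ with $q\mid m$. Let $\Lambda_\alpha$ be the ring generated by $z_0+z_0^{-1}$ and by $z_j+z_j^{-1}$ and $w_j$ for $j\ge\alpha$. By the second identity, (1.2) defines a ring homomorphism $\phi:\Lambda_\alpha\to\mathbf R/I_q$.

**Lemma 3.3.** *If $m$ is at distance less than $p/2$ from $q\mathbb Z$, then $f_m\in\Lambda_\alpha$. If in addition all exponents in $f_m$ are less than $(p-3)/2$, then $\phi(f_m)=J_m$.*

*Proof.* Use induction on $m$. If $q\mid m$, both sides vanish. For $m<q$, use $f_t=[t]_0$ and $f_{q-t}=w_\alpha[t]_0$ for $t<p/2$.

Otherwise $m=sp^j+t$ with $j\ge\alpha$, $1\le s<p$, $0<t<p^j$ and $f_t\ne0$. The first claim follows from (3.2). The bound on exponents passes to $f_t$ and $f_{p^j-t}$, and it excludes $s=(p-1)/2$.

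If $s>(p-1)/2$, apply induction to $p^{j+1}-m$ and use the second identity. If $s<(p-1)/2$, the first identity gives
$$J_m\equiv\phi([s+1]_j)J_t+\phi([s]_j)J_{p^j-t},$$
and (3.2) finishes the induction. ∎

## 4. A computation in the stable category

Two bounded complexes are *stably isomorphic* if they are isomorphic in the derived category modulo perfect complexes. For modules over a finite group, this means isomorphic up to projective summands [Ri]. The same applies to $\mathcal S_\alpha\boxtimes\operatorname{Rep}Q$, which as an abelian category is a finite sum of copies of $\operatorname{Rep}Q$.

**Lemma 4.1.** *Let $Y,R$ be objects with forms in $\mathcal S_\alpha\boxtimes\operatorname{Rep}Q$, with $\dim Y=n$ and $R$ projective. Then $F_Y(C)$ and $F_{Y\oplus R^{\oplus p}}(C)$ are stably isomorphic.*

*Proof.* This is the Brauer construction. Let $\mathbb Z/p$ permute the copies of $R$. In a tensor word, the summand involving only $Y$ is fixed. The other summands are projective and are permuted freely.

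In $F=F_{Y\oplus R^{\oplus p}}(C)$, let $F'$ be the fixed subcomplex and $F''$ the image of the norm. Then $F/F'$ and $F''$ have projective terms, and $F'/F''\cong F_Y(C)$. ∎

Let $\mathcal O$ be the ring of Witt vectors of $K$. Let $\Xi$ be cyclic of order $2(p-1)$, with a faithful character $\theta^{1/2}:\Xi\to\mathcal O^\times$. Its square $\theta$ takes values in $\mathbb Z_p^\times$. Form $B=Q\rtimes\Xi$, where $\xi\in\Xi$ acts by $u\mapsto u^{\theta(\xi)}$.

The $\theta$-eigencomponent $x$ of $u-1$ generates the augmentation ideal of $\mathcal OQ$. So the projective $KB$-module $KQ$ is uniserial with factors $1,\theta,\dots,\theta^{q-1}=1$. Hence $X[-2]\cong\theta\otimes X$ in the stable category of $KB$.

Consider a complex $D$ of $KB$-modules in degrees $-d,\dots,d$. Suppose $D^i=E^i\oplus R^i$, with $E^i$ trivial and $R^i$ projective. The components $\bar\partial:E^i\to E^{i+1}$ make $E$ a complex.

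Define $\nu:E^i\to E^{i+2}$ as follows. Write the $R^{i+1}$-component of $\partial v$ as $\sum_{g\in Q}gy$ with $y\in R^{i+1}$. Let $\nu(v)$ be the $E^{i+2}$-component of $\partial y$. This does not depend on the choice of $y$.

**Lemma 4.2.** *Suppose that $\nu$ commutes with $\bar\partial$, and let $u$ act on $H^*(E)$ as $1+\nu$. Then $D$ is stably isomorphic over $Q$ to*
$$H^{\rm even}(E)\oplus\big(J_{q-1}\otimes H^{\rm odd}(E)\big).$$

*Proof.* Split $E$ into its cohomology and contractible two-term complexes, and cancel the latter from $D$ by Gaussian elimination. This does not change the components of $\partial$ between the cohomology summands and the $R^i$. So we may assume that $\bar\partial=0$.

Let $D_i$ be the complex $D^i\to D^{i+1}\to\cdots$, starting in degree 0. In the stable category of $B$ there are triangles
$$D_{i+1}[-1]\to D_i\to E^i\xrightarrow{g_i}D_{i+1}.$$
The composite of $g_i$ with $D_{i+1}\to E^{i+1}$ is zero.

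We show by descending induction that $D_i\cong X_i\oplus X_{i+1}[-1]$, for modules with exact sequences
$$0\to\theta\otimes X_{i+2}\to X_i\to E^i\to0,$$
in such a way that $D_i\to E^i$ is this surjection on $X_i$ and is zero on the other summand.

Consider $g_i:E^i\to X_{i+1}\oplus X_{i+2}[-1]$. Its first component lands in $\theta\otimes X_{i+3}$. That module has composition factors $\theta^j$ with $1\le j\le d$, all nontrivial, so this component vanishes. The second component is an element of $\operatorname{Ext}^1_B(E^i,\theta\otimes X_{i+2})$. It defines $X_i$ and completes the induction.

We next identify the pushout of this extension to $\theta\otimes E^{i+2}$. It is $hg_i$, where $h:D_{i+1}\to E^{i+2}[-1]$ extends the map $D_{i+2}[-1]\to E^{i+2}[-1]$. Two such maps $h$ differ by a map through $E^{i+1}$, so they give the same composite with $g_i$. We may therefore take $h$ to be the projection onto the complex $R^{i+1}\to E^{i+2}$.

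Over $Q$ the module $R^{i+1}$ is free. By additivity, $hg_i$ is $\nu$ times the class attached to the complex $K\to KQ\to K$ given by norm and augmentation. That class is nonzero, since the cohomology of this complex is $J_{q-2}$, which is not stably $J_{q-1}^{\oplus2}$.

The layers $\theta^j\otimes E^{i+2j}$ of $X_i$ are its $\Xi$-eigenspaces, since $d+1<p-1$. The element $x$ maps each layer to the next by a nonzero scalar multiple of $\nu$, and it kills the last layer. So $x$, and hence $u-1$, has the Jordan type of $\nu$ on $X_i$. Finally, $[-1]$ is stably given by tensoring with $J_{q-1}$. ∎

Let $\Gamma'$ be the product of the factors of $\Gamma$ belonging to the $E_{0,s}$, and to the $E_{j,s}$ and $w_{j+1}$ with $j\ge\alpha$. Define a functor $\Theta$ to $\mathcal S_\alpha\boxtimes\operatorname{Rep}Q$ in the same way as $\Theta_0$, except that $E_{0,s}\mapsto J_s\in\operatorname{Rep}Q$. Extend it to objects involving $w_\alpha$ by $\Theta(W\otimes w_\alpha)=\Theta(W)\otimes J_{q-1}$.

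**Proposition 4.3.** *Let $W_0,W_1,W_2$ be basic $\Gamma'$-modules with forms of signs $\varepsilon,-\varepsilon,\varepsilon$. Suppose that $U=W_0\oplus(W_1\otimes w_\alpha)$ has dimension $(a|b)$, with $a-b\equiv n\pmod p$. Put*
$$Y=\Theta W_0\oplus(\Theta W_1\otimes J_{q-1})\oplus(\Theta W_2\otimes J_q),\qquad c=\operatorname{sdim}W_1+\operatorname{sdim}W_2.$$
*Then $F_Y(C)$ is stably isomorphic to*
$$\bigoplus_{i,k}\Theta(P^{a|b}_{i,k})\otimes J_{q-1}^{\otimes|i|}\otimes J_k',$$
*where $J'_k=J_k$ if $p\nmid c$, and $J_k'=J_1^{\oplus k}$ if $p\mid c$.*

*Proof.* We lift to $\mathcal O$ and compare two values of the parameter $\tau$.

*An odd line.* Let $I=x\mathcal OQ$ be the augmentation ideal, and let a bar denote the involution $u\mapsto u^{-1}$. Then $\bar x=-x$. Define $(xy,xy')$ to be the coefficient of $1$ in $xy\overline{y'}$. This is a perfect alternating form on $I$, and it is $B$-invariant on $\Omega=I\otimes\theta^{-1/2}$. The lattice $\Omega$ reduces to $J_{q-1}$.

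The stable category of $\mathcal OB$-lattices is $\mathcal O/q$-linear, with $\operatorname{End}(\mathcal O)=\mathcal O/q$. In it $\Omega$ is invertible, being a twisted syzygy of $\mathcal O$. So the form is a stable isomorphism $\Omega\otimes\Omega\to\mathcal O$, and the symmetry of $\Omega\otimes\Omega$ is stably $-1$. Therefore $w_\alpha\mapsto\Omega$ defines a symmetric monoidal functor from free super $\mathcal O$-modules to this stable category.

*The lifts.* Lift $\Gamma'$, the $W_i$ and their forms to $\mathcal O$. Put
$$\tilde U=\tilde W_0\oplus(\tilde W_1\otimes w_\alpha),\qquad\tilde Y=\tilde W_0\oplus(\tilde W_1\otimes\Omega)\oplus(\tilde W_2\otimes\mathcal OQ).$$
Here $B$ acts trivially on the $\tilde W_i$. The superdimensions are $\delta=a-b$ and $\delta+qc$ respectively.

Lift the idempotents and maps used to define $\eta$ further, to $\mathcal D_{\mathcal O[[\tau]]}(\delta+\tau)$. Then
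$$\tilde\partial^2=p\beta+\tau\tilde\eta$$
for some morphism $\beta$. Evaluate on $\tilde Y$ at $\tau=qc$, and on $\tilde U$ at $\tau=0$. The two specializations agree modulo $q$, and $\mathcal OQ$ is projective. So the functor above identifies the two evaluations in the stable category.

*Multiplicity spaces.* The $\Gamma'$-lattices that occur are sums of Weyl lattices $\tilde\gamma$ with simple reduction $\gamma$, because they lie in the lowest alcove. Fix $\gamma$ and $e\in\{0,1\}$.

Let $\tilde E^i$ be the multiplicity space of $\tilde\gamma\otimes w_\alpha^e$ in $F_{\tilde U}(\tilde C^i)$. The involution of $\tilde Y$ that is $-1$ exactly on its middle summand acts on the multiplicity space of $\tilde\gamma$ in $F_{\tilde Y}(\tilde C^i)$. Let $\tilde D^i$ be its $(-1)^e$-eigenspace, tensored with $\Omega^{\otimes e}$.

The stable identification gives $B$-maps $\iota:\tilde E^i\to\tilde D^i$ and $\rho:\tilde D^i\to\tilde E^i$ such that
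$$\rho\,g_Y\,\iota\equiv g_U\pmod q$$
for every morphism $g$ between the $\tilde C^i$. In particular $\rho\iota\equiv1\pmod q$, so we may adjust $\rho$ to get $\rho\iota=1$. Then $\ker\rho$ is stably zero, hence projective. So the reduction $D$ of $\tilde D$ has the shape required for Lemma 4.2.

*Computing $\nu$.* Write $\rho\tilde\partial_Y\iota=\tilde\partial_U+q\kappa$. By the definition of $\nu$, the part of $\rho\tilde\partial_Y^2\iota$ that passes through $\ker\rho$ is $q\tilde\nu$, for a lift $\tilde\nu$ of $\nu$. Hence
$$\rho\tilde\partial_Y^2\iota\equiv\tilde\partial_U^2+q(\tilde\partial_U\kappa+\kappa\tilde\partial_U)+q\tilde\nu\pmod{pq}.$$
On the other hand,
$$\rho\tilde\partial_Y^2\iota=\rho(p\beta_Y+qc\,\tilde\eta_Y)\iota\equiv p\beta_U+qc\,\tilde\eta_U\pmod{pq},$$
and $p\beta_U=\tilde\partial_U^2$. Subtracting and dividing by $q$ gives
$$\nu=c\eta-(\bar\partial\kappa+\kappa\bar\partial)\quad\text{on }E.$$
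So $\nu$ is a chain map, and it induces $c\eta$ on cohomology.

Apply Lemma 4.2 for every pair $(\gamma,e)$. Stably, $F_Y(C)$ is the sum of the complexes $\Theta(\gamma)\otimes J_{q-1}^{\otimes e}\otimes D$. The proposition follows. ∎

## 5. Proof of Theorem 1(2)

Assume that $\|u\|<8d$.

**Step 1: the integers $q$ and $c$.** The coefficient sum of $f_m$ is at least the distance from $m$ to $p\mathbb Z$. So $p$ satisfies the condition defining $q$. Not every power of $p$ does: otherwise all blocks would have size less than $8d$, giving $\|u\|=n\ge8d$. Thus $q=p^\alpha$ exists, with $\alpha\ge1$.

Write the block sizes as $m=k_mq+t_m$, where $\sum|t_m|<8d$. Both $\sum t_m$ and $a-b$ are congruent to $n$ modulo $p$ and have absolute value less than $8d$. So they are equal, and $c=\sum k_m$.

**Step 2: restriction to $N=\langle u^q\rangle$.** By maximality of $q$, some $k_m$ is prime to $p$. The restriction of that $J_m$ to $N$ contains $q-|t_m|\ge8d$ blocks of size $k_m$. Hence $\|u^q\|\ge8d$, and $F_V(C)$ is split over $N$ by Proposition 3.2. It follows that
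$$\operatorname{Res}_N\big([M]-\chi_u(M)\big)=0.\tag{5.1}$$
It also follows that $F_{\Psi_\alpha V}(C)=\Psi_\alpha F_V(C)$ is quasi-isomorphic to $\Psi_\alpha M$, because the underlying object of $\Psi_\alpha X$ is an additive functor of $X|_N$.

**Step 3: applying Proposition 4.3.** By Lemma 3.3, $U_u=W_0\oplus(W_1\otimes w_\alpha)$ for basic $\Gamma'$-modules $W_0,W_1$. By (3.1) and Green's second identity,
$$\Theta W_0\oplus(\Theta W_1\otimes J_{q-1})\cong(\text{nonprojective part of }\Psi_\alpha V)\oplus R,$$
with $R$ projective. Therefore $\Psi_\alpha V\oplus R^{\oplus p}$ is an object $Y$ as in Proposition 4.3, for a suitable $W_2$. The parity criterion of Section 3 provides forms on $R$ and $W_2$, and shows that this identification can be made isometric.

For $X=\bigoplus_tX_t\boxtimes J_t$, consider the invariant $\sum_{t>q/2}\dim X_t\in K$. By (3.1), its value on $\Psi_\alpha V\oplus R^{\oplus p}$ is $\sum k_m$. Its value on $Y$ is $\operatorname{sdim}W_1+\operatorname{sdim}W_2$. So the two meanings of $c$ agree modulo $p$.

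By Lemma 4.1 and Proposition 4.3, up to projective summands,
$$\Psi_\alpha M\cong\bigoplus_{i,k}\Theta(P^{a|b}_{i,k})\otimes J_{q-1}^{\otimes|i|}\otimes J'_k.\tag{5.2}$$

**Step 4: recovering $[M]$.** Put
$$F=\sum_{i,k}\operatorname{ch}_\Sigma(P^{a|b}_{i,k})\,w_\alpha^{\,i}\,[k]',$$
where $[k]'=[k]_0$ if $p\nmid c$, and $[k]'=k$ otherwise.

Exponents in the character of $U_u$ are at most $8d-2$. So exponents in $F$ are at most
$$d(8d-2)+d<(p-3)/2.$$
In this range $\mathrm{SL}_2$-modules are semisimple, and blocks multiply by the Clebsch–Gordan rule.

Hence (5.2) has two consequences. First, $\Psi M$ has label $F$. Second, every $Q$-block of $\Psi_\alpha M$ has size within $p/2$ of $0$ or $q$. By (3.1), every block size of $M$ is then within $p/2$ of $q\mathbb Z$. Labels have nonnegative coefficients, so Lemma 3.3 applies to each block of $M$. We obtain
$$[M]\equiv\phi(F)\pmod{I_q}.$$

Apply the same congruence to each module $F_V(C^i)$, represented by a one-term complex. Taking Euler characteristics gives
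$$\chi_u(M)\equiv\sum_{i,k}(-1)^ik\,P_{i,k}(u)\pmod{I_q}.$$
Now $\phi(w_\alpha^{\,i}[k]')-(-1)^ik\equiv e_{i,k}(q,c)$. Therefore
$$[M]-\chi_u(M)-\sum_{i,k}P_{i,k}(u)\,e_{i,k}(q,c)\in I_q.$$

Each $e_{i,k}(q,c)$ restricts to zero on $N$. By (5.1), so does the displayed element. Restriction is injective on $I_q$, since it sends $J_{kq}$ to $qJ_k$. So the element is zero. ∎

## 6. Examples with long strings

**Corollary 6.1.** *Let $G=\mathrm{SL}(V)$, $m\ge1$ and $p>64m^2$. Suppose that all block sizes of $u$ on $V$ are divisible by $p$, and let $q$ be the largest power of $p$ dividing all of them. Then*
$$[L(\varpi_m+m\varpi_{n-1})]=\sum_{k=0}^m(-1)^{m-k}(m-k+1)[\Lambda^kV\otimes S^kV^*]+e_{m,m+1}(q,n/q).$$

In particular, if $p\nmid n/q$, exactly one block has size prime to $p$. Its size is $m+1$ for even $m$, and $q-m-1$ for odd $m$.

*Proof.* Take $d=2m$, and note that $n\ge p>8d$. Put $A_k=\Lambda^kV\otimes S^kV^*$. Let $e:A_k\to A_{k+1}$ be multiplication by the canonical element, and let $f:A_k\to A_{k-1}$ be contraction. Then $e^2=f^2=0$, and $ef+fe$ is multiplication by the dimension. This is $0$ over $K$, and $\tau$ in $\mathcal D_{K[[\tau]]}(n+\tau)$.

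In the range used, $e$ is exact because it is a Koszul differential, and $f$ is exact by duality. So $A_m/\operatorname{im}e$ has a good filtration and a Weyl character, and is $\nabla(\lambda)$. Dually, $\ker f\subset A_m$ is $\Delta(\lambda)$.

Let $C$ have a copy of $A_{m-i-j}$ in degree $j-i$ for all $i,j\ge0$ with $i+j\le m$. The differential is $e+f$, where $e$ lowers $i$ and $f$ raises $j$. Taking $e$-cohomology leaves the $f$-complex
$$A_m/\operatorname{im}e\to\dots\to A_0.$$

We claim that $fv\in\operatorname{im}e$ implies $v\in\ker f+\operatorname{im}e$. If $fv=ey$, then $efy=0$, so $fy\in\operatorname{im}e$. By induction on the degree and exactness of $f$, we have $y\in fy'+\operatorname{im}e$ for some $y'$. Then $f(v+ey')=0$, proving the claim.

Thus $C$ is pure, and its cohomology is the image $L(\lambda)$ of $\Delta(\lambda)$ in $\nabla(\lambda)$. The operator $\eta$ is the identity map from position $(i,j)$ to position $(i-1,j+1)$. Here $U_u=0$, so only the $m+1$ copies of $A_0$ survive evaluation. They form one $\eta$-string, ending in degree $m$. Apply Theorem 1(2). ∎

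## 7. Proof of Theorem 2

We now drop the assumptions involving $d$. Lattices are over $\mathcal O$, and $\chi(\lambda)$ is the Weyl character.

**Lemma 7.1.** *Let $X,T$ be tilting lattices with characters $\chi(\mu)$ and $\chi(\lambda)+\chi(\mu)$, where $\mu<\lambda$. Let $Z\ne0$ be a $G$-lattice of rank divisible by $p$. Let $\iota:X\to T$ and $\pi:T\to X$ be maps such that:*

- *$\pi\iota$ is a unit times $\operatorname{rank}Z$;*
- *$1\otimes\mathrm{coev}:X\to X\otimes Z\otimes Z^*$ factors as $f\iota$;*
- *$1\otimes\mathrm{ev}:X\otimes Z\otimes Z^*\to X$ factors as $\pi g$.*

*Then over $K$,*
$$L(\lambda)\oplus(X\otimes\mathfrak{gl}(Z))\cong T\oplus(X\otimes\mathfrak{psl}(Z)).\tag{7.1}$$

*Proof.* The factorizations show that $\iota$ and $\pi$ are nonzero modulo $p$. So they generate the rank-one lattices $\operatorname{Hom}(X,T)$ and $\operatorname{Hom}(T,X)$. Since $\pi\iota\equiv0$, the module $X_K$ is not a summand of $T_K$. Thus $T_K=T(\lambda)$.

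Over $K$ we then have $\ker\pi=\Delta(\lambda)$ and $\operatorname{coker}\iota=\nabla(\lambda)$. Hence $\ker\pi/\operatorname{im}\iota=L(\lambda)$.

Write $gf\iota=\sigma\iota$ with $\sigma\in\mathcal O$. Then $\sigma\pi\iota=\operatorname{rank}Z$, so $\sigma$ is a unit. Since $\operatorname{End}T(\lambda)$ is local, $gf$ is an automorphism. Thus $X\otimes Z\otimes Z^*=f(T)\oplus\ker g$.

Coevaluation lands in $f(T)$. Evaluation kills $\ker g$, and its composite with $f$ is a unit multiple of $\pi$. So $X\otimes\mathfrak{psl}(Z)\cong L(\lambda)\oplus\ker g$ over $K$, which gives (7.1). ∎

Apply (1.1) to the image of $u$ in $\mathrm{SL}(Z)$. Then (7.1) gives
$$[L(\lambda)]=[T]-2[X]+[X]\,e_{1,2}(q,\dim Z/q).$$
It remains to construct the data of Lemma 7.1, with $[X]=h_j$ and $[T]=h_0+h_j$.

### The four families

Let $E=V\oplus V^*$ for SL, and $E=V$ otherwise. Let $A$ be the symmetric or exterior algebra of $E$ containing the $A_i$. Let $\vartheta\in A$ be the invariant quadratic element. Normalize the contraction $\vartheta^*$ so that $[\vartheta^*,\vartheta]$ acts in degree $e$ as $n'+e$. For $v\in\ker\vartheta^*$ of degree $e$,
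$$\vartheta^*\vartheta^iv=i(n'+e+i-1)\vartheta^{i-1}v.\tag{7.2}$$

*The modules $X$ and $T$.* In characteristic zero, $A_0=\bigoplus_i\vartheta^i(A_i\cap\ker\vartheta^*)$ is the classical decomposition into irreducibles. The operator $\vartheta\vartheta^*$ acts on the $i$th summand by $i(n'+k-i-1)$.

Let $T$ be the summand of the lattice $A_0$ on which this operator is nilpotent modulo $p$. All the $A_i$ are tilting, and tilting modules are determined by their characters. If $j$ does not exist, $T$ has character $\chi(\lambda)$. It is then simple, and $[T]=h_0$.

Suppose that $j$ exists. It is unique, because $j\le k/2<p$. Then $T$ involves exactly the summands $i=0$ and $i=j$. On $A_j$ the eigenvalues are congruent to $-i(i+j)$, which is a unit for $i\ge1$. So $X=A_j\cap\ker\vartheta^*$ is a direct summand with a Weyl character. Hence $[X]=h_j$ and $[T]=h_0+h_j$.

*The maps.* Put $s=k-j$, so that $n'+s-1\equiv0\pmod p$. Let $\iota=\vartheta^j$, and let $\pi$ be $(\vartheta^*)^j$ followed by projection to $X$. By (7.2),
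$$\pi\iota=j!\,(n'+s-1)(n'+s-2)\cdots(n'+s-j).$$
This is a unit times $n'+s-1$.

For SL we have $s<p$ and $\operatorname{rank}Z=\pm\binom{n'+s-1}{s}$. This is also a unit times $n'+s-1$.

For Sp and SO we have $2s<p$. The eigenvalues of $\vartheta\vartheta^*$ in degree $s$ are congruent to $-i^2$. So $Z=\ker\vartheta^*$ in degree $s$ is a direct summand, as asserted in the table. Its rank is
$$\pm\frac{2(n'+s-1)}{s!}\prod_{i=-1}^{s-3}(2n'+i).$$
The factors in the product are congruent to $1-2s,\dots,-s-1$, so they are units. The first condition of Lemma 7.1 therefore holds in all four families.

*The factorizations.* Let $\mathsf D:A\to E\otimes A$ be the total derivative. For $y\in A$,
$$\vartheta^{i+1}\mathsf Dy=\mathsf D(\vartheta\cdot\vartheta^iy)-(i+1)(\mathsf D\vartheta)\,\vartheta^iy.$$
So $\vartheta^{i+1}\mathsf Dy$ is obtained from $\vartheta^iy$ by an equivariant linear map.

Start with $\vartheta^jv$ for $v\in X$, and apply this $e=k-2j$ times. The result is $\mathsf D^ev\otimes\vartheta^s$. Multiplying out the first factor gives $\pm e!\,v\otimes\vartheta^s$, and $e<p$. Hence $v\mapsto v\otimes\vartheta^s$ factors through $\iota$.

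For SL, $\vartheta^s$ is a unit multiple of the coevaluation of $Z$. For Sp and SO, comultiply $\vartheta^s$ into bidegree $(s,s)$ and project to $Z\otimes Z$. The projection kills multiples of $\vartheta$ in either factor. What remains is the projection of the $s$th power of the polarization of $\vartheta$, which is a unit multiple of the coevaluation of $Z$.

This gives $f$. Transposing the same construction for the dual modules gives $g$, since $\vartheta$ and $\vartheta^*$ are transposes up to a unit.

### The weight $(2,1)$

Here $Z=\operatorname{Lie}G$ has rank $n(n-\varepsilon)/2$. The lattice $V\otimes Z$ is the direct sum of $T=S_{(2,1)}V$ and either $\Lambda^3V$ (for SO) or $S^3V$ (for Sp). The character of $T$ is $\chi(\lambda)+\operatorname{ch}V$.

Take $X=V$. Let $\pi:V\otimes Z\to V$ be the action, and let $\iota$ be its transpose, using the trace form on $Z$. Both maps factor through $T$. Up to sign, $\pi\iota$ is the Casimir scalar $(n-\varepsilon)/2$.

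If this scalar is a unit, then $T_K=L(\lambda)\oplus V$. Otherwise $n$ is a unit, so $\pi\iota$ is a unit times $\operatorname{rank}Z$.

Let $v\wedge y\in Z$ be the operator $v'\mapsto(y,v')v-\varepsilon(v,v')y$. For dual bases $e_a,e^a$ of $V$ and $z,z'\in Z$,
$$\sum_a\pi\big(ze_a\otimes(v\wedge z'e^a)\big)=-\operatorname{tr}(z'z)\,v\pm\pi(zv\otimes z').$$
So $1\otimes\mathrm{ev}$ factors through $\pi$. Transposing gives the factorization through $\iota$. This completes the proof of Theorem 2. ∎
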